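\documentclass{amsart}
\usepackage{amssymb}
\title[Divergence Zero Vector Fields on an Affine Variety]{Category $\mathcal J$ Modules and Holonomic Modules for Divergence Zero Vector Fields on an Affine Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
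\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\GK}{GKdim}
\begin{document}

\begin{abstract}
Let $X$ be a smooth affine variety of dimension $N\ge2$ with a volume form. We study modules with compatible actions of the functions and the divergence zero vector fields on $X$. We classify those that are finitely generated over the functions, and more generally those of Gelfand--Kirillov dimension less than $N+1$. No weight decomposition is assumed. The modules correspond to connections equipped with an action of a Lie algebra built from formal vector fields and the de Rham cohomology of $X$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible complex affine variety of dimension $N\ge2$ with a nowhere vanishing regular $N$-form $\omega$. Write $A$ for the algebra of functions on $X$, $\cV$ for the Lie algebra of vector fields, and $\cS\subset\cV$ for the subalgebra of fields preserving $\omega$. An $(A,\cS)$-module carries actions of $A$ and $\cS$ related by the Leibniz rule.

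When $X$ is a torus, Billig and Talboom \cite[Theorem 4.3]{BT} classified the $(A,\cS)$-modules that have a weight decomposition and are free of finite rank over $A$, following the work of Eswara Rao \cite{R} and Billig \cite{B} on $(A,\cV)$-modules. Those supported on one coset of $\mathbb Z^N$ correspond to finite dimensional modules over $S_N^+\oplus\mathfrak a_N$ if $N\ge3$, and over $S_2^+\oplus\mathcal H$ if $N=2$. Here $S_N^+$ consists of the polynomial divergence zero fields on $\C^N$ vanishing at the origin, $\mathfrak a_N$ is abelian of dimension $N$, and $\mathcal H$ is the Heisenberg algebra. The related papers \cite{GL,M,T} also concern weight modules on a torus.

More is known for $\cV$. Bouaziz and Rocha \cite{BoR} proved, on any smooth affine variety, that $\cV$ acts by differential operators on every $(A,\cV)$-module that is finitely generated over $A$. Such modules are described in terms of $\cD$-modules on affine space in \cite{BIN} and on algebraic groups in \cite{BI}. Holonomic modules on affine space are treated in \cite{BR}. A $C^\infty$ counterpart of the problem is studied in \cite{J}. Unlike $\cV$, the algebra $\cS$ is not an $A$-module, and its action need not be local.

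The goal of this paper is to remove from the theorem of Billig and Talboom the restriction to tori, the weight decomposition and the freeness, and to replace finite rank by a growth condition. Let $H^i$ be the de Rham cohomology of $X$. Define a Lie algebra $\fn$ as follows. If $N\ge3$, then $\fn=H^{N-1}$ is abelian. If $N=2$, then $\fn=H^1\oplus H^2$, where $H^2$ is central and the bracket on $H^1$ is the cup product. For a torus these are $\mathfrak a_N$ and $\mathcal H$. When $N=2$ we fix closed $1$-forms $\sigma_c$ representing the classes $c\in H^1$, linearly in $c$.

Let $\cJ$ be the category of all $(A,\cS)$-modules that are finitely generated over $A$. The following statement combines Theorems \ref{classification} and \ref{growth} with Corollary \ref{holonomic}.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item[(a)] For $N\ge3$, the category $\cJ$ is equivalent to the category of algebraic vector bundles on $X$ with a flat connection and a horizontal action of $S_N^+\oplus\fn$. This extends to an equivalence between holonomic $(A,\cS)$-modules and holonomic $\cD$-modules on $X$ with a commuting action of $S_N^+\oplus\fn$.
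\item[(b)] For $N=2$, the category $\cJ$ is equivalent to the category of algebraic vector bundles on $X$ with a connection $\nabla$ and an $A$-linear action $\rho$ of $S_2^+\oplus\fn$, such that $S_2^+\oplus H^2$ acts horizontally and, with $\kappa=\rho([\omega])$,
\begin{equation}\label{twist}
[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}=\omega(\xi,\eta)\kappa,\qquad
[\nabla_\xi,\rho(c)]=\sigma_c(\xi)\kappa\quad(c\in H^1).
\end{equation}
\item[(c)] These equivalences extend to a fully faithful functor on arbitrary $A$-modules with such data on which $S_N^+$ acts locally finitely. For every $N\ge2$, each $(A,\cS)$-module of Gelfand--Kirillov dimension less than $N+1$ lies in its essential image.
\end{enumerate}
\end{theorem*}

The bound in (c) is optimal for $N=2$. For $N\ge3$ the optimal bound lies between $N+1$ and $2N-1$, and we do not determine it.

Section 2 introduces a filtration of $A\otimes\cS$. Section 3 proves the main technical result, which needs no finiteness assumption: if a single nontrivial relation $\sum f_i\xi_i=0$ holds on a module, then the action factors through finite jets and de Rham cohomology. Section 4 constructs the equivalence and specializes it to the torus. Holonomic modules are treated in Section 5 and irreducible modules in Section 6. On certain surfaces some irreducible modules come from connections with nonzero curvature, which cannot happen on a torus.

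The alternating sums in Lemma \ref{identity} are modelled on the differentiators of Billig and Futorny \cite{BF}. The bundle of formal coordinates in Section 4 is that of Gelfand and Kazhdan \cite{GK}. The formula for the action when $N=2$ extends the prequantization formula of Kostant and Souriau \cite{K}, and the appearance of the cup product is familiar from the theory of the Calabi invariant.

\section{Preliminaries}

Let $\Omega^i$ be the module of regular $i$-forms. The map $\xi\mapsto\xi^\flat=\iota_\xi\omega$ identifies $\cV$ with $\Omega^{N-1}$ and $\cS$ with the closed forms. Its inverse is written $\gamma\mapsto\gamma^\sharp$. By Cartan's formula,
\begin{equation}\label{cartan}
[\xi,\eta]^\flat=d\,\iota_\xi\iota_\eta\omega\qquad(\xi,\eta\in\cS).
\end{equation}
The fields $(df_1\wedge\dots\wedge df_{N-1})^\sharp\in\cS$ generate $\cV$ over $A$. A connection on an $A$-module is an $A$-linear assignment $\xi\mapsto\nabla_\xi$, $\xi\in\cV$, with $[\nabla_\xi,f]=\xi(f)$. It is not assumed to be flat. An operator is \emph{horizontal} if it commutes with all $\nabla_\xi$.

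\begin{defn}
An $(A,\cS)$-module is an $A$-module $M$ with an action of $\cS$ such that $\xi(fw)=\xi(f)w+f\xi w$. Equivalently, it is a module over the smash product $\mathcal U=A\#U(\cS)$. Its Gelfand--Kirillov dimension $\GK M$ is the supremum of $\limsup_n\log_n\dim\Lambda^nW$ over finite dimensional subspaces $1\in\Lambda\subset\mathcal U$ and $W\subset M$. As in \cite{BR}, $M$ is called \emph{holonomic} if it is finitely generated over $\mathcal U$ and $\GK M\le N$.
\end{defn}

\begin{lem}\label{stable}
On a smooth irreducible affine variety in characteristic zero, let a nonzero ideal be stable under derivations that span the tangent space at a point $q$. Then $q$ is not a zero of the ideal.
\end{lem}
\begin{proof}
Otherwise take an element with the least order of vanishing at $q$. One of the derivations lowers this order.
\end{proof}

Hence a nonzero $(A,\cS)$-module has zero annihilator in $A$. Also, modules in $\cJ$ are projective over $A$, since their Fitting ideals are stable under $\cS$.

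The space $\cL=A\otimes\cS$ is a Lie subalgebra of $\mathcal U$, with
\[
[f\otimes\xi,g\otimes\eta]=fg\otimes[\xi,\eta]+f\xi(g)\otimes\eta-g\eta(f)\otimes\xi .
\]
The \emph{anchor} $\cL\to\cV$, $f\otimes\xi\mapsto f\xi$, is surjective. Its kernel $\fk$ acts on every module by $A$-linear operators.

Put $B=A\otimes A$, and let $\fm\subset B$ be the ideal of the diagonal. We regard the first factor as the ring of constants. Thus $B$ has the de Rham complex $\Omega_B^i=A\otimes\Omega^i$, with cohomology $A\otimes H^i$, and $\cL$ is identified with the closed forms in $\Omega_B^{N-1}$. Elements of $\cL$ are then vector fields on $X\times X$ along the second factor, which we call \emph{vertical}. The ideal $\fk$ consists of those vanishing on the diagonal, and its bracket is the commutator of vertical fields. The adjoint action of $\xi\in\cS$ on $\cL$ is the Lie derivative along $\delta_\xi=\xi\otimes1+1\otimes\xi$.

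\begin{lem}\label{poincare}
Let $i\ge1$ and $k\ge0$.
\begin{enumerate}
\item[(a)] Every class in $A\otimes H^i$ is represented by a closed form in $\fm^k\Omega^i_B$.
\item[(b)] Every exact form in $\fm^k\Omega^i_B$ lies in $d(\fm^{k+1}\Omega_B^{i-1})$.
\item[(c)] If $\gamma\in\Omega^i_B$ and $d\gamma\in\fm^k\Omega_B^{i+1}$, then $\gamma$ is exact modulo $\fm^{k+1}\Omega_B^i$.
\end{enumerate}
\end{lem}
\begin{proof}
Filter $\Omega_B^\bullet$ by the subcomplexes $\Gamma_s^i=\fm^{s-i}\Omega_B^i$, where $\fm^l=B$ for $l\le0$. The quotient $\Gamma_0/\Gamma_1$ is $A$ in degree zero. For $s\ge1$, the quotient $\Gamma_s/\Gamma_{s+1}$ is locally the polynomial de Rham complex over $A$ in total degree $s$, which is exact. So for $s\ge1$ the cohomology of $\Omega_B/\Gamma_s$ is $A$ in degree zero, and this gives (c). Since $H^0(\Omega_B)=A$, the long exact sequence shows that $H^i(\Gamma_s)\cong A\otimes H^i$ for $i\ge1$. This gives (a) and (b).
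\end{proof}

Define a $B$-module $\cP$ of \emph{potentials} and an $A$-linear differential operator $\pi:\cP\to\cL$ of order $e$ by
\[
\begin{array}{llll}
\cP=\Omega_B^{N-2},&\pi(\alpha)=(d\alpha)^\sharp,&e=1&\text{if }N\ge3,\\[2pt]
\cP=\Omega_B^{1},&\pi(\alpha)=(dh_\alpha)^\sharp\text{ where }d\alpha=h_\alpha\omega,&e=2&\text{if }N=2.
\end{array}
\]
For $n\ge1$ put
\[
\fk_n=\pi(\fm^{n+e}\cP),\qquad \fj_n=\{y\in\cL\mid y^\flat\in\fm^n\Omega_B^{N-1}\}.
\]
These are $A$-submodules of $\fk=\fj_1$ stable under $\cS$, and hence are ideals of $\cL$. By Lemma \ref{poincare}(b),
\begin{equation}\label{kn}
\fk_n=\begin{cases}\{y\in\fj_n\mid y^\flat\text{ is exact}\},&N\ge3,\\
\{(dF)^\sharp\mid F\in\fm^{n+1},\ [F\omega]=0\text{ in }A\otimes H^2\},&N=2.\end{cases}
\end{equation}

\begin{lem}\label{crt}
We have $\fk_1\cap\fj_n=\fk_n$ and $\fk_1+\fj_n=\fk$. The $A$-module $\cL/\fk_1$ is finitely generated and projective.
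\end{lem}
\begin{proof}
For $N\ge3$, formula \eqref{kn} and Lemma \ref{poincare}(a) give both equalities, and also $\fk/\fk_1\cong A\otimes H^{N-1}$.

Let $N=2$. Since $d$ is injective on $\fm$, Lemma \ref{poincare}(b) shows that $F\in\fm$ and $dF\in\fm^n\Omega_B^1$ imply $F\in\fm^{n+1}$. This proves the first equality. Given $y\in\fk$, Lemma \ref{poincare} lets us subtract an element of $\fj_n$ so that $y^\flat=dF$ with $F\in\fm^2$. We may then subtract $(dF')^\sharp$ with $F'\in\fm^{n+1}$ and $[F'\omega]=[F\omega]$. This proves the second equality. The same steps exhibit $\fk/\fk_1$ as an extension of $A\otimes H^1$ by $A\otimes H^2$.

In both cases $\cL/\fk=\cV$ is projective, and the last claim follows.
\end{proof}

Write $S_N^+=\bigoplus_{i\ge0}\mathfrak L_i$, where the fields in $\mathfrak L_i$ have coefficients of degree $i+1$, and let $\fs_n=S_N^+/\bigoplus_{i\ge n}\mathfrak L_i$. By \cite[Section 4]{BT}, $\mathfrak L_0\cong\mathfrak{sl}_N$, each $\mathfrak L_i$ is a nontrivial irreducible $\mathfrak{sl}_N$-module, and each finite dimensional $S_N^+$-module factors through some $\fs_n$.

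The algebra $\fs_n$ is the Lie algebra of the group $G_n$ of $n$-jets of volume preserving automorphisms of $\C[[x_1,\dots,x_N]]$. This group is the semidirect product of $SL_N$ and a unipotent group. As $\fs_n$ is perfect, its radical acts nilpotently in finite dimensional representations. So these representations integrate to $G_n$, over any field containing $\C$. In particular, locally finite $S_N^+$-modules are the same as rational modules over $G=\varprojlim G_n$.

A \emph{chart} is a principal open set $X_f$ together with an identification of the $\fm$-adic completion of $A_f\otimes A_f$ with $A_f[[x_1,\dots,x_N]]$, under which $\omega=dx_1\wedge\dots\wedge dx_N$. Charts cover $X$. Indeed, if $u_i$ are \'etale coordinates and $\omega=g\,du_1\wedge\dots\wedge du_N$, put $v_i=1\otimes u_i-u_i\otimes1$ and take $x_1=\int_0^{v_1}(1\otimes g)\,dv_1$ and $x_i=v_i$ for $i>1$. On a chart, Taylor expansion gives isomorphisms of Lie algebras over $A_f$,
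\begin{equation}\label{chart}
(\fk_1/\fk_{n+1})_f\cong(\fk/\fj_{n+1})_f\cong A_f\otimes\fs_n .
\end{equation}
The first comes from Lemma \ref{crt}. The second is surjective by Lemma \ref{poincare}(c).

\section{Differential Action}

We will also use the above notation with a different ring of constants. Given a homomorphism $p:A\to K$ to an algebraically closed field, replace $B$ by $K\otimes A$, replace $\fm$ by the maximal ideal of the $K$-point $p$, and write $\fk_{n,K}$ for the resulting algebra $\pi(\fm^{n+e}\cP)$. By Lemma \ref{crt}, $\fk_1$ is a direct summand of $\cL$ over $A$, so $\fk_{1,K}=K\otimes_A\fk_1$. The next two lemmas hold in both settings.

For $a\in B$ define a $B$-bilinear map $Q_a:\cP\times\cP\to\cP$ by
\[
Q_a(\alpha,\beta)=\begin{cases}
\iota_{\alpha'}\iota_{\beta'}\omega,\quad\text{where }\alpha'=(da\wedge\alpha)^\sharp,&N\ge3,\\
\alpha'\beta'\,da,\quad\text{where }\alpha'\omega=da\wedge\alpha,&N=2,\end{cases}
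\]
and $\beta'$ is defined in the same way as $\alpha'$.

\begin{lem}\label{identity}
Let $m=e+2$. For $a\in B$, $\alpha,\beta\in\cP$ and a vertical divergence zero field $\zeta$, the commutators of vertical fields satisfy
\[
\sum_{i=0}^m(-1)^i\binom mi\big[\pi(a^i\alpha),[\pi(a^{m-i}\beta),\zeta]\big]=\pm\, m!\;\pi\big(\zeta(a)Q_a(\alpha,\beta)\big).
\]
\end{lem}
\begin{proof}
We first write $[\pi\alpha,[\pi\beta,\zeta]]=\pi\Phi(\alpha,\beta)$. For $N\ge3$, formula \eqref{cartan} allows us to take $\Phi(\alpha,\beta)=\iota_{\pi\alpha}\iota_{[\pi\beta,\zeta]}\omega$. For $N=2$ and $\eta$ of divergence zero, we have $[\pi\alpha,\eta]^\flat=-d(\eta(h_\alpha))$ and $\eta(h_\alpha)\omega=d(h_\alpha\eta^\flat)$. Hence $[\pi\alpha,\eta]=\pi(-h_\alpha\eta^\flat)$, and we may take $\Phi(\alpha,\beta)=h_\alpha\,d(\zeta(h_\beta))$.

Now
\[
\pi(a^i\alpha)=a^i\pi\alpha+ia^{i-1}\alpha'\quad(N\ge3),\qquad h_{a^i\alpha}=a^ih_\alpha+ia^{i-1}\alpha'\quad(N=2).
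\]
Assume $a\ne0$ and invert $a$. Then $a^{-i-j}\Phi(a^i\alpha,a^j\beta)$ is a polynomial in $i$ and $j$, of degree at most $1$ in $i$ and at most $e+1$ in $j$. The coefficient of $ij^{e+1}$ is $\pm a^{-m}\zeta(a)Q_a(\alpha,\beta)$. So $\Phi(a^i\alpha,a^{m-i}\beta)$ is a polynomial in $i$ of degree at most $m$, in which $i^m$ has coefficient $\pm\zeta(a)Q_a(\alpha,\beta)$. The alternating sum extracts $\pm m!$ times this coefficient.
\end{proof}

\begin{lem}\label{span}
Fix $n\ge1$.
\begin{enumerate}
\item[(a)] The fields in $\fk_n$ span the vertical tangent space at each point $q$ outside the zero set of $\fm$.
\item[(b)] Let $I\subset\fk$ be a set of fields with no common zero outside the zero set of $\fm$. Let $\cQ$ be the span of the elements $\zeta(a)Q_a(\alpha,\beta)$ with $\zeta\in I$, $a\in B$ and $\alpha,\beta\in\fm^{n+e}\cP$. Then $\cQ$ is a $B$-submodule containing $\fm^k\cP$ for some $k$, and $\pi(\cQ)\subset[\fk_n,[\fk_n,I]]$.
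\end{enumerate}
\end{lem}
\begin{proof}
At $q$ the elements of $\fm^{n+e}\cP$ take arbitrary values. If $a(q)=0$, the value of $\pi(a^e\alpha)$ at $q$ is $\alpha'$ for $N\ge3$ and $2\alpha'(da)^\sharp$ for $N=2$. This gives (a).

In (b), the module property follows from the bilinearity of $Q_a$, and the last inclusion from Lemma \ref{identity}. By Nakayama's lemma it remains to show that $\cQ$ spans the fibre of $\cP$ at each $q$ as in (a). Choose $\zeta\in I$ with $\zeta(q)\ne0$. The covector $da(q)$ may be any covector that is nonzero on $\zeta(q)$. Such covectors span the cotangent space, which settles the case $N=2$.

For $N\ge3$, the vectors $\alpha'(q)$ and $\beta'(q)$ are arbitrary in the kernel of $da(q)$. So we obtain $\iota_u\iota_v\omega$ whenever the plane spanned by $u$ and $v$ does not contain $\zeta(q)$. These pairs $(u,v)$ form a dense set, and hence the forms $\iota_u\iota_v\omega$ span the fibre.
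\end{proof}

\begin{prop}\label{ideals}\leavevmode
\begin{enumerate}
\item[(a)] Every nonzero $\cS$-stable $A$-submodule of $\fk$ contains some $\fk_n$.
\item[(b)] Every nonzero ideal of $\fk_{1,K}$ contains some $\fk_{n,K}$.
\item[(c)] For every $n$, the algebra $[\fk_n,\fk_n]$ contains some $\fk_{n'}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $I$ be as in (a) or (b). In both cases $I$ is normalized by the algebra $\fk_1$ of the relevant setting. Let $\fz\ne0$ be the ideal generated by all $\zeta(a)$ with $\zeta\in I$ and $a\in B$. Its zeros are the common zeros of $I$. Since $\delta(\zeta(a))=[\delta,\zeta](a)+\zeta(\delta a)$, the ideal $\fz$ is stable under every derivation $\delta$ normalizing $I$.

In (b), these derivations span the tangent space at each point other than $p$, by Lemma \ref{span}(a). In (a), they include $\fk_1$ and the $\delta_\xi$, and so span the tangent space of $X\times X$ off the diagonal. By Lemma \ref{stable}, the hypothesis of Lemma \ref{span}(b) holds in both cases. Therefore $I\supset\pi(\fm^k\cP)$ for some $k$.

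For (c), apply Lemma \ref{span} with $I=\fk_n$.
\end{proof}

\begin{thm}\label{dichotomy}
Let $M$ be any $(A,\cS)$-module. If some nonzero element of $A\otimes\cS$ annihilates $M$, then $\fk_nM=0$ for some $n$. Thus $\cL$ acts through
\[
\cL/\fk_n\cong\cL/\fj_n\times_{\cV}\cL/\fk_1,
\]
which is finitely generated over $A$.
\end{thm}
\begin{proof}
We may assume $M\ne0$. The annihilator $I\subset\cL$ of $M$ is an $\cS$-stable $A$-submodule. For $y\in I$ and $f\in A$, the function $[y,f]$ annihilates $M$, and so is zero. Hence $I\subset\fk$, and Proposition \ref{ideals}(a) applies. The remaining claims follow from Lemma \ref{crt} and \eqref{chart}.
\end{proof}

\begin{lem}\label{finite}
Let $W$ be a module over the Lie $A$-algebra $\fk_1$. Suppose that either
\begin{enumerate}
\item[(i)] $W$ is a torsion-free module of finite rank over $A/\fp$ for a prime ideal $\fp$, or
\item[(ii)] $W$ is finitely generated over $A$.
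\end{enumerate}
Then $\fk_{n+1}W=0$ for some $n$. On each chart, the action of $\fs_n$ on $W_f$ given by \eqref{chart} is locally finite over $\C$.
\end{lem}
\begin{proof}
In case (i), let $K$ be an algebraic closure of the fraction field of $A/\fp$. Then $W$ embeds in $K\otimes_AW$, which is a finite dimensional module over $\fk_{1,K}$. This Lie algebra is infinite dimensional by \eqref{chart}, so the kernel of the action is nonzero. Proposition \ref{ideals}(b) gives $\fk_{n+1}W=0$ for some $n$.

If $f\in\fp$, then $W_f=0$. Otherwise $W_f\subset K\otimes_AW$. The action of $\fs_n$ on the latter space integrates to $G_n$ over $K$. This makes it a comodule over $\C[G_n]$, and so it is locally finite over $\C$.

In case (ii), let $\fp$ be a maximal associated prime of $W$. The submodule annihilated by $\fp$ is nonzero, stable under $\fk_1$, and satisfies (i). As $W$ is Noetherian, repeating this step gives a finite filtration with quotients as in (i). If $\fk_n$ annihilates a submodule and the corresponding quotient, then $[\fk_n,\fk_n]$ annihilates the whole module. So the first claim follows from Proposition \ref{ideals}(c). The second follows because locally finite modules over a finite dimensional Lie algebra are closed under extensions.
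\end{proof}

\section{Classification}

Call an $(A,\cS)$-module \emph{integrable} if each of its vectors lies in a finitely generated $A$-submodule stable under $\fk_1$. Every module in $\cJ$ is integrable.

Let $\mathcal C$ be the category of $A$-modules $E$ with a connection $\nabla$ and an $A$-linear action $\rho$ of $S_N^+\oplus\fn$, such that $S_N^+$ acts locally finitely and the following holds:
\begin{enumerate}
\item[(C)] If $N\ge3$, then $\nabla$ is flat and $\rho$ is horizontal. If $N=2$, then $S_2^+\oplus H^2$ acts horizontally and \eqref{twist} holds.
\end{enumerate}
We begin with the objects on which $S_N^+$ acts as zero.

\begin{prop}\label{cohom}
The $(A,\cS)$-modules annihilated by $\fk_1$ are the same as the $A$-modules with a connection $\nabla$ and an $A$-linear action $\rho$ of $\fn$ satisfying \textup{(C)}. A field $\xi\in\cS$ acts by
\begin{align}
&\nabla_\xi+\rho([\xi^\flat])&&\text{if }N\ge3,\notag\\
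&\nabla_\xi+\rho(c)+f\kappa-\rho([f\omega])&&\text{if $N=2$ and $\xi^\flat=\sigma_c+df$.}\label{N2}
\end{align}
The operators $\nabla_\xi$ and $\rho(\fn)$ are given by the action of fixed elements of $\cL$.
\end{prop}
\begin{proof}
Let $N\ge3$. By \eqref{cartan}, the map $\xi\mapsto[\xi^\flat]$ vanishes on commutators. So $f\otimes\xi\mapsto(f\xi,f\otimes[\xi^\flat])$ is a homomorphism $\cL\to\cV\ltimes(A\otimes H^{N-1})$. It is surjective with kernel $\fk_1$, by Lemma \ref{poincare}(a) and \eqref{kn}. This proves the claim.

Let $N=2$. Suppose we are given a connection with curvature $\Theta$, a commuting horizontal $A$-linear action $\rho$ of $H^2$, and $A$-linear operators $\theta(\alpha)$ that commute with $\rho(H^2)$ and depend linearly on a closed $1$-form $\alpha$. Put $\kappa=\rho([\omega])$ and assume that
\begin{equation}\label{thetadf}
\theta(df)=f\kappa-\rho([f\omega]).
\end{equation}
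For $\xi,\eta\in\cS$ put $\alpha=\xi^\flat$, $\beta=\eta^\flat$ and $h=\omega(\xi,\eta)$. Then $\alpha(\eta)=h=-\beta(\xi)$, $\alpha\wedge\beta=h\omega$ and $[\xi,\eta]^\flat=-dh$. Hence the operators $\nabla_\xi+\theta(\xi^\flat)$ represent $\cS$ if and only if
\begin{equation}\label{rep}
\Theta(\xi,\eta)+[\nabla_\xi,\theta(\beta)]-[\nabla_\eta,\theta(\alpha)]+[\theta(\alpha),\theta(\beta)]=-h\kappa+\rho([h\omega]).
\end{equation}
We claim that \eqref{rep} is equivalent to the relations
\begin{equation}\label{three}
\Theta=\omega\kappa,\qquad[\nabla_\xi,\theta(\beta)]=\beta(\xi)\kappa,\qquad[\theta(\alpha),\theta(\beta)]=\rho([\alpha\wedge\beta]).
\end{equation}
Substitution shows that \eqref{three} implies \eqref{rep}. Conversely, take $\alpha$ exact in \eqref{rep}. Then $[h\omega]=0$, and \eqref{thetadf} gives $[\theta(\alpha),\theta(\beta)]=0$ and $[\nabla_\eta,\theta(\alpha)]=h\kappa$. So $\Theta(\xi,\eta)=-[\nabla_\xi,\theta(\beta)]$. By $A$-linearity this holds for all $\xi\in\cV$. Taking $\beta$ exact and using $A$-linearity in $\eta$ gives the first relation in \eqref{three}. The second follows, and then \eqref{rep} reduces to the third.

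When $\alpha$ or $\beta$ is exact, the relations in \eqref{three} that involve it follow from \eqref{thetadf}. So with $\rho(c)=\theta(\sigma_c)$, the relations \eqref{three} say exactly that $\rho$ is an action of $\fn$ satisfying (C). Thus \eqref{N2} defines a module. On it, $(dF)^\sharp$ acts as $-\rho([F\omega])$ for $F\in\fm^2$, where $\rho$ is extended $A$-linearly. By \eqref{kn}, $\fk_1$ acts as zero.

Now let $E$ be any module annihilated by $\fk_1$. For $F\in\fm^2$, the action of $(dF)^\sharp$ depends only on $[F\omega]\in A\otimes H^2$, and every class occurs. Denote this operator by $-\rho([F\omega])$. Since $[(\delta_\xi F)\omega]=(\xi\otimes1)[F\omega]$, the operators $\rho(H^2)$ commute with $\cS$, and hence with all of $\cL$.

For $F\in\fm$, the operator $(dF)^\sharp+\rho([F\omega])$ depends only on the class of $F$ in $\fm/\fm^2$. The anchor of $(dF)^\sharp$ identifies $\fm/\fm^2$ with $\cV$, so these operators form a connection $\nabla$. Put $\theta(\xi^\flat)=\xi-\nabla_\xi$. These operators are $A$-linear, and taking $F=1\otimes f-f\otimes1$ gives \eqref{thetadf}. Therefore \eqref{three} holds and $E$ is given by \eqref{N2}. The two constructions are mutually inverse.
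\end{proof}

Consequently $\mathcal C$ is the category of $(A,\cS)$-modules annihilated by $\fk_1$ that carry a commuting rational action of $G$. For $E\in\mathcal C$, the number $\GK E$ refers to this $(A,\cS)$-module structure.

Let $P\to X$ be the bundle of volume preserving formal coordinates. Its fibre at $q$ is the set of isomorphisms $\C[[x_1,\dots,x_N]]\to\widehat{\mathcal O}_{X,q}$ carrying $dx_1\wedge\dots\wedge dx_N$ to $\omega$. It is a principal $G$-bundle, and each chart trivializes it. Let $R$ be its algebra of functions. Since $P$ is natural in $(X,\omega)$, the algebra $\cS$ acts on $R$ by derivations commuting with $G$. This makes $R$ an $(A,\cS)$-module.

On a chart, $R_f=A_f\otimes\C[G]$, and $G$ acts by the right regular representation. A field vanishing at $q$ acts on the fibre over $q$ as an infinitesimal automorphism of $\widehat{\mathcal O}_{X,q}$. So $\fk$ acts on $R_f$ through its Taylor expansion \eqref{chart} and the left regular representation.

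Tensor products over $A$ of $(A,\cS)$-modules are $(A,\cS)$-modules by the Leibniz rule. For $E\in\mathcal C$ and an integrable module $M$, put
\[
T(E)=(R\otimes_AE)^G,\qquad T'(M)=(R\otimes_AM)^{\fk_1},
\]
where $G$ acts on $T'(M)$ through $R$.

\begin{thm}\label{classification}
The functors $T$ and $T'$ are mutually inverse equivalences between $\mathcal C$ and the category of integrable $(A,\cS)$-modules. They preserve Gelfand--Kirillov dimension. They restrict to an equivalence between $\cJ$ and the category of vector bundles with a connection and an $A$-linear action of $S_N^+\oplus\fn$ satisfying \textup{(C)}.
\end{thm}
\begin{proof}
Let $W$ be a rational $G$-module, and let $G$ act on $\C[G]\otimes W$ diagonally, using either regular representation. The invariants are the maps $g\mapsto g^{\pm1}w$ with $w\in W$. So evaluation at $1$ identifies $(\C[G]\otimes W)^G$ with $W$, and turns the other regular representation into the given action on $W$. Moreover, the multiplication map
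\begin{equation}\label{hopf}
\C[G]\otimes(\C[G]\otimes W)^G\longrightarrow\C[G]\otimes W
\end{equation}
is bijective, since it becomes the map $\varphi\mapsto(g\mapsto g^{\pm1}\varphi(g))$.

By Lemma \ref{finite}, each vector of an integrable module $M$ is annihilated by some $\fk_n$. On a chart, $M_f$ is a rational $G$-module whose derivative gives the action of $\fk_1$. Both kinds of invariants commute with localization. For $\fk_1$ this uses that each $\fk_1/\fk_n$ is finitely generated over $A$. As $G$ is connected, the first paragraph applies on each chart with $W=E_f$ and with $W=M_f$.

We obtain $T(E)_f\cong E_f$, with $\fk_1$ acting through \eqref{chart} and $\rho$. Hence $T(E)$ is integrable. Likewise $T'(M)_f\cong M_f$, and $T'(M)\in\mathcal C$. By \eqref{hopf}, the multiplication maps
\[
R\otimes_AT(E)\to R\otimes_AE,\qquad R\otimes_AT'(M)\to R\otimes_AM
\]
are isomorphisms. They commute with $A$, $\cS$ and $G$, where $G$ acts trivially on $T(E)$ and on $M$. Taking $\fk_1$-invariants in the first gives $T'T(E)\cong E$. Taking $G$-invariants in the second gives $TT'(M)\cong M$.

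The isomorphisms $T(E)_f\cong E_f$ show that $T(E)$ is finitely generated over $A$ exactly when $E$ is. Such an $E$ is a vector bundle. A horizontal endomorphism of a vector bundle is determined by its value at one point, so local finiteness of $S_N^+$ is automatic in this case.

It remains to compare dimensions. Let $M_1\in\cJ$ have generators $r_i$ over $A$, and let $M_2$ be any module. Given a finite dimensional $\Lambda\subset A+\cS$, write $\xi r_i=\sum_la_{il}(\xi)r_l$ for $\xi$ in a basis of the $\cS$-components of $\Lambda$. Let $\Lambda'$ be spanned by $1$, the components of $\Lambda$ and these coefficients. Then
\[
\Lambda^n\Big(\sum_ir_i\otimes W\Big)\subset\sum_ir_i\otimes(\Lambda')^nW\qquad(W\subset M_2),
\]
and so $\GK(M_1\otimes_AM_2)\le\GK M_2$. Now $R$ is a union of modules from $\cJ$, because it is the sum of the images of $(R\otimes U^*)^G\otimes U$ over finite dimensional $G$-modules $U$. Hence $\GK(R\otimes_AM_2)\le\GK M_2$. The inclusions $T(E)\subset R\otimes_AE$ and $E\subset R\otimes_AT(E)$ give $\GK T(E)=\GK E$.
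\end{proof}

On a torus, Theorem \ref{dichotomy} gives a description that does not require integrability. Let $A=\C[t_1^{\pm1},\dots,t_N^{\pm1}]$ and $\omega=\bigwedge_adt_a/t_a$. In the notation of \cite{BT}, put
\[
d_a=t_a\partial_{t_a},\qquad d_{ab}(r)=t^r(r_bd_a-r_ad_b),\qquad S_{ab}(k)=\partial_b(x^k)\partial_a-\partial_a(x^k)\partial_b.
\]
Let $\cD$ be the algebra of differential operators, which is generated by $A$ and the $d_a$.

\begin{cor}\label{torus}
On a torus, the $(A,\cS)$-modules on which $A\otimes\cS$ does not act faithfully are the same as the $\cD$-modules with a commuting action $\rho$ of $S_N^+\oplus\fn$ that vanishes on $\mathfrak L_i$ for large $i$. The fields $d_a$ act through $\cD$. For $a<b$ and $r\ne0$, the field $d_{ab}(r)$ acts by
\[
t^r\Big(r_b(d_a+C_a)-r_a(d_b+C_b)+\kappa+\sum_{|k|>1}\frac{r^k}{k!}\rho(S_{ab}(k))\Big),
\]
where $C_a=-\rho([d_a^\flat])$, and where $\kappa=0$ if $N\ge3$ and $\kappa=[C_1,C_2]$ if $N=2$.
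\end{cor}
\begin{proof}
The series $x_a=\log(t_a^{-1}\otimes t_a)$ define a global chart, and they are annihilated by all $\delta_{d_b}$. Since $\cL=\bigoplus_a(A\otimes d_a)\oplus\fk$, it follows that $\cL/\fj_{n+1}\cong\cV\ltimes(A\otimes\fs_n)$. Under this isomorphism, the second component of $\xi\in\cS$ is its Taylor expansion without the constant term. This component is zero for $d_a$, and is $t^r\sum_{|k|>1}\frac{r^k}{k!}S_{ab}(k)$ for $d_{ab}(r)$. By Theorem \ref{dichotomy}, the modules in question are therefore obtained from modules annihilated by $\fk_1$ with a commuting action of some $\fs_n$, by adding the action of this component.

Apply Proposition \ref{cohom}, with translation invariant forms $\sigma_c$ when $N=2$. The field $d_a$ acts as $\nabla_{d_a}-C_a$. Condition (C) says exactly that these operators commute with each other and with $\rho(\fn)$. Finally, $d_{ab}(r)^\flat$ is exact for $r\ne0$. When $N=2$ it equals $d(t^r)$, and $[t^r\omega]=0$.
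\end{proof}

The $\cD$-modules $t^\lambda A\otimes U$ with $\dim U<\infty$ give the modules of \cite[Theorem 4.3]{BT}. The Kronecker delta that appears there for $N=2$ is the term $\rho([f\omega])$ of \eqref{N2}.

\section{Holonomic Modules}

\begin{lem}\label{fg}
The Lie algebra $\fk_1$ is finitely generated over $A$.
\end{lem}
\begin{proof}
Fix algebra generators of $A$. Let $B_l\subset B$ be the span, over the first factor, of the monomials of degree at most $l$ in the generators of the second factor. Choose finitely many generators of the $B$-module $\cP'=\fm^{1+e}\cP$, and let $\cP'_l$ be their $B_l$-span. Each $\cP'_l$ is finitely generated over $A$.

Let $\cQ\subset\cP'$ be the module of Lemma \ref{span}(b) for $n=1$ and $I=\fk_1$. It has finitely many generators $\gamma_u=\zeta_u(a_u)Q_{a_u}(\alpha_u,\beta_u)$, and $\cP'/\cQ$ is finitely generated over $A$. So there are $l_0$ and $l_1$ with $\cP'_{l_0+1}\subset\cP'_{l_0}+\sum_uB_{l_1}\gamma_u$. Multiplying repeatedly by $B_1$ gives
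\[
\cP'_l\subset\cP'_{l_0}+\sum_uB_{l+l_1}\gamma_u\qquad\text{for all }l.
\]
The space $B_{l+l_1}$ is spanned by products $FF'$ with $F,F'\in B_{\lceil(l+l_1)/2\rceil}$. Lemma \ref{identity}, applied to $F\alpha_u$ and $F'\beta_u$, expresses $\pi(FF'\gamma_u)$ through $\zeta_u$ and $\pi(\cP'_{\lceil l/2\rceil+l_2})$, where $l_2$ does not depend on $l$. For large $l$ this index is less than $l$. By induction, $\fk_1=\pi(\cP')$ is generated by the $\zeta_u$ and a single $\pi(\cP'_l)$.
\end{proof}

\begin{thm}\label{growth}
Every $(A,\cS)$-module $M$ with $\GK M<N+1$ is integrable. Hence $M\cong T(E)$ for some $E\in\mathcal C$, unique up to isomorphism, and $\GK E=\GK M$.
\end{thm}
\begin{proof}
We first show that if $M\ne0$, then it contains a nonzero finitely generated $A$-submodule stable under $\fk_1$. Let $\fp$ be a maximal associated prime of $M$, and let $s$ be its height. The submodule $M_0$ annihilated by $\fp$ is nonzero, stable under $\fk$, and torsion-free over $A/\fp$.

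Choose $z_1,\dots,z_s\in\fp$ generating $\fp A_\fp$. Their differentials are independent modulo $\fp$. So there are $\eta_1,\dots,\eta_s\in\cL$ and $g\notin\fp$ with $\eta_i(z_j)\equiv\delta_{ij}g\pmod\fp$. For $w\in M_0$ and multi-indices with $|\nu|\ge|\mu|$, the Leibniz rule gives, as in Kashiwara's lemma,
\[
z^\nu\eta^\mu w=\delta_{\mu\nu}(-1)^{|\mu|}\mu!\,g^{|\mu|}w .
\]
Hence each $\eta^\mu$ is injective on $M_0$, and the sum $\sum_\mu\eta^\mu M_0$ is direct.

Fix $0\ne w\in M_0$, and let $W\subset M_0$ be the submodule it generates under $A$ and $\fk_1$. Let $\Lambda_0$ be spanned by $1$ and a finite generating set of $\fk_1$, which exists by Lemma \ref{fg}. Suppose that $W$ has infinite rank over $A/\fp$. Then the rank of $A\Lambda_0^nw$ increases strictly with $n$, so $\Lambda_0^nw$ contains vectors $w_0,\dots,w_n$ independent over $A/\fp$. Choose $u_1,\dots,u_{N-s}\in A$ algebraically independent modulo $\fp$. The vectors
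\[
\eta^\mu u^\lambda w_j,\qquad|\mu|\le n,\quad|\lambda|\le n,\quad0\le j\le n,
\]
are linearly independent. They lie in $\Lambda^{3n}w$ for a fixed finite dimensional $\Lambda$, and their number grows like $n^{N+1}$. This contradicts the hypothesis.

So $W$ has finite rank, and Lemma \ref{finite}(i) applies. On each chart, $W_f=A_fU(\fs_n)w$ is finitely generated over $A_f$. Hence $W$ is finitely generated over $A$, as required.

Now let $M'$ be the sum of all finitely generated $\fk_1$-stable $A$-submodules of $M$. If $W$ is such a submodule, then so is $W+\xi W$ for $\xi\in\cS$. Thus $M'$ is an $(A,\cS)$-submodule.

Suppose that $M/M'\ne0$. By the first part, $M/M'$ contains a nonzero finitely generated $\fk_1$-stable $A$-submodule. Lift its generators to $v_1,\dots,v_k\in M$. The finitely many generators of $\fk_1$ map the $v_i$ into $\sum_iAv_i+W'$, for some finitely generated $\fk_1$-stable $W'\subset M'$. Then $\sum_iAv_i+W'$ is stable under $\fk_1$. So all $v_i$ lie in $M'$, which is a contradiction.

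Therefore $M$ is integrable, and Theorem \ref{classification} gives the last statement.
\end{proof}

To see the limits of this bound, let $U$ be a generalized Verma module over $\mathfrak{sl}_N$ realized on polynomials in $N-1$ variables. On a torus, Corollary \ref{torus} makes $A\otimes U$ a non-integrable module of Gelfand--Kirillov dimension $2N-1$. For $N=2$ this equals $N+1$.

We use the following standard facts about the algebra $\cD$ of differential operators on $X$, over any field of characteristic zero (see \cite[Chapter 15]{MR}). A nonzero finitely generated $\cD$-module has an integer Gelfand--Kirillov dimension, which is at least $N$ by Bernstein's inequality. Holonomic $\cD$-modules have finite length, and hence have finite dimensional endomorphism algebras.

\begin{cor}\label{holonomic}
Let $N\ge3$. The functor $T$ is an equivalence from the category of holonomic $\cD$-modules with a commuting action of $S_N^+\oplus H^{N-1}$ to the category of holonomic $(A,\cS)$-modules.
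\end{cor}
\begin{proof}
The functor $T$ preserves lattices of submodules, and so preserves finite generation. If $E$ is a holonomic $\cD$-module, any commuting action takes values in the finite dimensional algebra $\operatorname{End}_\cD E$. Hence $E\in\mathcal C$ and $\GK E\le N$, and $T(E)$ is holonomic.

Conversely, by Theorem \ref{growth}, a holonomic $(A,\cS)$-module has the form $T(E)$, where $E$ is finitely generated in $\mathcal C$ and $\GK E\le N$. We claim that each $z\in\rho(H^{N-1})$ is locally finite. Otherwise some $w\in E$ has nonzero image in $\C(z)\otimes_{\C[z]}E$. Bernstein's inequality over $\C(z)$ shows that $\cD w$ has growth at least $N$ over $\C(z)$. Multiplying by $1,z,\dots,z^n$ gives growth at least $N+1$ over $\C$, which is impossible.

So $S_N^+\oplus H^{N-1}$ acts locally finitely. Then $E$ is finitely generated over $\cD$, and is therefore holonomic.
\end{proof}

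\section{Irreducible Modules}

For a finite dimensional $\mathfrak{sl}_N$-module $V$, let $\mathcal T(V)=(R\otimes V)^G$. This is the module of tensor fields of type $V$, on which $\cS$ acts by Lie derivatives. For a character $\chi$ of $\fn$, put $\kappa_\chi=\chi([\omega])$ if $N=2$ and $\kappa_\chi=0$ if $N\ge3$.

\begin{thm}\label{simple}
The irreducible modules in $\cJ$ are the modules $E_0\otimes_A\mathcal T(V)$, where
\begin{enumerate}
\item[(i)] $V$ is a finite dimensional irreducible $\mathfrak{sl}_N$-module;
\item[(ii)] $\chi$ is a character of $\fn$, with $\kappa_\chi=0$ if $H^1\ne0$;
\item[(iii)] $E_0$ is a vector bundle with an irreducible connection, which is flat if $N\ge3$ and has curvature $\kappa_\chi\omega$ if $N=2$.
\end{enumerate}
Here $\cS$ acts on $E_0$ as in Proposition \ref{cohom} with $\rho=\chi$. The module determines $\chi$, and determines $V$ and $(E_0,\nabla)$ up to isomorphism.
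\end{thm}
\begin{proof}
By Theorem \ref{classification}, it suffices to find the irreducible objects $E\in\mathcal C$ that are vector bundles. Let $V\subset E$ be an irreducible $G$-submodule. The unipotent radical acts trivially on $V$, so $V$ is an $\mathfrak{sl}_N$-module. Put $E_0=\operatorname{Hom}_G(V,E)$. The evaluation map $E_0\otimes V\to E$ is injective, and its image is a subobject. So it is an isomorphism, and $E_0$ is irreducible. By Schur's lemma, $\fn$ acts on $E_0$ by a character if $N\ge3$, and $H^2$ acts by scalars if $N=2$.

Let $N=2$, and let $r$ be the rank of $E_0$. Taking traces in \eqref{twist} gives $d\operatorname{tr}\rho(c)=r\kappa\sigma_c$. Hence $\kappa=0$ if $H^1\ne0$. Taking traces in $[\rho(c),\rho(c')]=\rho(c\cup c')$ shows that cup products act as zero. So the operators $\rho(c)$ commute and are horizontal, and they too are scalars. Thus $\fn$ acts by a character satisfying (ii), and (iii) follows.

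Conversely, such data satisfy (C) and define an irreducible object $E_0\otimes V$, from which they can be recovered. Finally, $T(E_0\otimes V)=E_0\otimes_A\mathcal T(V)$.
\end{proof}

\begin{cor}
Irreducible modules in $\cJ$ with $\kappa_\chi\ne0$ exist if and only if $N=2$, $H^1=0$, and $[\omega]$ is nonzero and proportional to the first Chern class of an algebraic line bundle.
\end{cor}
\begin{proof}
If such a module exists, then $N=2$, $H^1=0$ and $[\omega]\ne0$. The line bundle $\det E_0$ has a connection with curvature $r\kappa_\chi\omega$, so its Chern class is a nonzero multiple of $[\omega]$.

Conversely, a line bundle on an affine variety admits a connection. Under the stated conditions its curvature is $\kappa\omega+d\gamma$ with $\kappa\ne0$. Subtract $\gamma$ from the connection. Since $\fn=H^2$ is abelian and $[\omega]\ne0$, there is a character $\chi$ with $\chi([\omega])=\kappa$.
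\end{proof}

For example, let $X$ be the affine quadric $SL_2/\C^*$ with its invariant $2$-form. It is homotopy equivalent to the $2$-sphere, and $[\omega]$ spans $H^2$. Each nontrivial homogeneous line bundle on $X$ therefore gives an irreducible module of rank one with $\kappa_\chi\ne0$.

\end{document}
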